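\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ms}{\medskip}

\title[Sublinear vertex reinforcement on regular trees]{Sublinear vertex reinforcement on regular trees: almost sure positive recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the vertex-reinforced random walk with weights $\lambda k^\alpha+O(1)$, $1/2<\alpha<1$, is almost surely positive recurrent on every regular tree of degree at least three, however weak the reinforcement. Its occupation frequencies decay doubly exponentially, and its range at time $n$ is a ball of radius $\log\log n/\log\frac{\alpha}{1-\alpha}$, up to a bounded error on the radius.

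The proof uses the stretching and driver terminology introduced by Dremaux for Brownian burglars. The local times of the driver provide a common clock, in which the occupation field approximately solves an autonomous equation and different branches of the tree can be compared.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be the tree in which every vertex has $q+1$ neighbours, let $o$ be a vertex, and let $w:\{0,1,\dots\}\to(0,\infty)$ be a weight function. The vertex-reinforced random walk $X$ starts from $o$, and at time $n$ it moves to a neighbour $z$ of its position with probability proportional to $w(Z_n(z))$, where
$$Z_n(z)=\#\{0\le m\le n: X_m=z\}.$$
This model goes back to Pemantle \cite{Pem92}. For linear weights, the walk has finite range on $\mathbb Z$ \cite{PV}, where it ends up on five sites \cite{Tar}, and on every tree of bounded degree \cite{Vol01}.

Sublinear weights $w(k)\approx k^\alpha$, $\alpha<1$, are less well understood. Volkov \cite{Vol06} showed that the walk on $\mathbb Z$ does not localize, and conjectured that it is recurrent. After a zero-one law of Schapira \cite{Sch}, this was proved for non-decreasing weights and $\alpha<1/2$ by Chen and Kozma \cite{CK} and by Singh \cite{Sin}. Their arguments do not reach $\alpha>1/2$.

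On a regular tree with $q\ge2$, even the answer to expect is unclear. The linearly edge-reinforced walk is transient there when the reinforcement is weak \cite{Pem88}, and the once-reinforced walk is always transient \cite{DKL}. The sublinear vertex-reinforced walk on regular trees is the subject of the recent preprint \cite{KJ}, which describes a condensation transition for its occupation measure. We know of no theorem deciding its recurrence for any $\alpha\in(0,1)$. We settle this question for all $\alpha\in(1/2,1)$. Write $|v|$ for the distance from $o$ to $v$.

\begin{mainthm}
Let $q\ge2$, $\alpha\in(1/2,1)$ and $p=\alpha/(1-\alpha)$. Let $w$ be non-decreasing, with $w(k)=\lambda k^\alpha+O(1)$ for some $\lambda>0$. Almost surely, there exist random constants $c,C\in(0,\infty)$ such that the following holds.
\begin{enumerate}
\item The occupation measures $Z_n/(n+1)$ form a tight family, and for every vertex $v$,
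$$\exp(-Cp^{|v|})\le\liminf_{n\to\infty}\frac{Z_n(v)}n\le\limsup_{n\to\infty}\frac{Z_n(v)}n\le C\exp(-cp^{|v|}).$$
\item For all large $n$,
$$\{v:|v|\le\log_p\log n-C\}\subset\{X_0,\dots,X_n\}\subset\{v:|v|\le\log_p\log n+C\}.$$
\end{enumerate}
\end{mainthm}

This covers $w(k)=1+\lambda k^\alpha$ with $\lambda$ arbitrarily small, and $w(k)=(\ell+k)^\alpha$ with $\ell$ arbitrarily large. Such a walk imitates the transient simple random walk for a long time, but it ends up spending a positive fraction of its time at every vertex.

\ms

Our terminology follows the formalism of Dremaux \cite{Dre}, which is related to the use of Bass--Burdzy flows in \cite{LST}. There, the line is continuously stretched so that its resistance stays uniform. The image of the particle, called the driver, is a simple process, and the occupation field is recovered from the local times of the driver along the flow lines.

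A similar stretching can be defined on each geodesic of $T$. The driver is then a martingale. On $\mathbb Z$ this martingale goes back to Davis \cite{Dav}, and versions of it are used in \cite{ABGK,CK,Sin}. We use its local times as the basic variables. These local times are nearly the same along all flow lines, so they define a clock $\theta$. Heuristically, in this clock the field $u_z=Z(z)^{1-\alpha}$ solves
\begin{equation}\label{heur}
\frac{\dd u_z}{\dd\theta}=\sum_{v\sim z}u_v^{\,p}.
\end{equation}
Solutions blow up in finite time exactly when $p>1$, that is when $\alpha>1/2$. A vertex then has a finite capacity, as in \cite{Dre}: after $M$ visits, it can only receive a further clock time of order $M^{1-2\alpha}$.

The main difficulty is that the blow-up might happen at infinity, the walk being carried away by a travelling bump of local time. We rule this out by comparing the branches in front of a vertex with the branch behind it. This is a form of the reflection method used for blow-up problems in \cite{FM}. Since \eqref{heur} amplifies errors, we need a strict version of the comparison, whose margin grows faster than the noise.

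The paper is self-contained. It does not treat $\alpha\le1/2$, nor the line $q=1$, and we do not prove that the occupation measures converge.

\ms

Section \ref{formalism} introduces the driver, its local times and a radial profile. In Section \ref{barriers}, we show that a frequently visited vertex acts as a permanent barrier with high probability. In Section \ref{condensation}, we show that such barriers almost surely end up surrounding the walk, and we prove the Theorem.

\section{The driver and its local times}\label{formalism}

\subsection{Notation}
We may assume that $\lambda=1$. Set $\beta=1-\alpha$, so that $p=\alpha/\beta>1$, and set $\gamma_0=(2\alpha-1)/(2\alpha)$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $q$ and $w$, and may change from line to line. Let $u(k)=w(k)^{1/p}$. Since $\alpha>1/2$,
\begin{equation}\label{weights}
u(k)=k^\beta+O(1)=\beta\sum_{j<k}\frac1{w(j)}+O(1),\qquad\sum_k\frac1{w(k)^2}<\infty.
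\end{equation}

We run the walk in continuous time. Let $Z_t(v)$ be the number of visits to $v$ up to time $t$, and write $w_v=w(Z_t(v))$ and $u_v=u(Z_t(v))$. The walk jumps from $v$ to a neighbour $z$ at rate $w_vw_z$, so its jump chain is the walk of the introduction. All times are smaller than the explosion time, and $t=\infty$ stands for the limit at explosion. Integrands are evaluated just before jumps. We write $(\F_t)$ for the natural filtration and $[x,v]$ for the geodesic from $x$ to $v$. At all times,
\begin{equation}\label{comb}
Z_t(v)\le1+\sum_{z\sim v}Z_t(z).
\end{equation}

\subsection{Stretching and capacities}
Stretch each edge $\{v,z\}$ to its current resistance $1/(w_vw_z)$. The \emph{driver} of a bi-infinite geodesic moves by plus or minus this length whenever the walk crosses one of its edges. A move of size $r$ occurs at rate $1/r$, so the driver is a local martingale. Its local time along the flow line of the oriented edge $(v,z)$ is
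$$\tau_{vz}(t)=\sum_{\text{jumps }v\to z\text{ up to time }t}\frac1{w_vw_z}.$$
The compensator of $\tau_{vz}$ is the time $\theta_v(t)$ spent at $v$. In particular, it does not depend on $z$.

\begin{proposition}[Finite capacity]\label{capacity}
Suppose that at a stopping time $t_0$ the walk is at $x$, with $Z_{t_0}(x)=M$. For every edge $(v,z)$ pointing away from $x$,
$$\Eb[\tau_{vz}(\infty)-\tau_{vz}(t_0)\mid\F_{t_0}]\le CM^{1-2\alpha}.$$
Consequently, for $D\ge1$, the conditional probability that after $t_0$ the walk jumps from $v$ to $z$ while $Z(v)<D$ and $Z(z)\le1$ is at most $CD^\alpha M^{1-2\alpha}$.
\end{proposition}

\begin{proof}
Count everything from $t_0$, and condition on $\F_{t_0}$. Let $v\neq x$, and let $v^-$ be its neighbour towards $x$. Each jump $v\to v^-$ follows a jump $v^-\to v$, made when the edge was at least as long. Hence
$$\Eb\theta_v=\Eb\tau_{vv^-}\le\Eb\tau_{v^-v}=\Eb\theta_{v^-},$$
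and $\Eb\tau_{vz}=\Eb\theta_v\le\Eb\theta_x$ by induction. By \eqref{comb}, the $k$-th stay at $x$ has mean duration at most $Ck^{-2\alpha}$. Summing over $k\ge M$ gives the first claim. The second one is Markov's inequality, since such a jump adds at least $cD^{-\alpha}$ to $\tau_{vz}$.
\end{proof}

\subsection{The common clock}
Consider the martingales
$$\Nc_{vz}(t)=\int_0^tw_v\,\dd(\tau_{vz}-\theta_v)=\sum_{\text{jumps }v\to z\text{ up to time }t}\frac1{w_z}-\int_0^tw_v\,\dd\theta_v.$$
Sums of this kind are used in \cite{Tar}. Given a stopping time $t_0$, we measure the noise at $v$ by
$$K_v=1+\max_{z\sim v}\ \sup_{s,t\ge t_0}|\Nc_{vz}(t)-\Nc_{vz}(s)|.$$
The quadratic variation of $\Nc_{vz}$ is at most $\sum_k w(k)^{-2}$, so Doob's inequality gives
\begin{equation}\label{noise}
\Eb[K_v^2\mid\F_{t_0}]\le C.
\end{equation}
Summing over the arrivals at $z$ and using \eqref{weights}, we get for $t_0\le s\le t$
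\begin{equation}\label{balance}
\Big|u_z(t)-u_z(s)-\beta\sum_{v\sim z}\int_s^tw_v\,\dd\theta_v\Big|\le C\sum_{v\sim z}K_v.
\end{equation}
This would be \eqref{heur} if all the $\theta_v$ were equal. The next lemma says that they are interchangeable along a path on which the weights have no deep valley.

\begin{lemma}[Common clock]\label{clock}
Let $t_0\le s<t$ and $L\ge1$. Let $f$ be a positive non-decreasing step function on $[s,t)$, with $f\le Lw_y$ for all $y\in[x,v]$. Then
$$\Big|\int_s^tf\,\dd\theta_v-\int_s^tf\,\dd\theta_x\Big|\le CL\Big(1+\log\frac{f(t-)}{f(s)}\Big)\sum_{y\in[x,v]}K_y.$$
\end{lemma}

\begin{proof}
Let $\Lambda=1+\log(f(t-)/f(s))$. If $g$ is non-decreasing and $f\le L'g$, then an upward jump of $f/g$ is at most $L'$ times the jump of $\log f$. So the supremum and the total variation of $f/g$ are at most $CL'\Lambda$.

Let $y,z$ be adjacent vertices of $[x,v]$. Summation by parts gives
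$$\Big|\int f\,\dd(\tau_{yz}-\theta_y)\Big|=\Big|\int\frac f{w_y}\,\dd\Nc_{yz}\Big|\le CL\Lambda K_y,$$
and the same holds with $y$ and $z$ exchanged. Moreover, $\int f\,\dd(\tau_{yz}-\tau_{zy})$ is an alternating sum of successive values of $f/(w_yw_z)$, so it is at most $CL\Lambda$ in absolute value. We conclude by summing along $[x,v]$.
\end{proof}

\subsection{A radial profile}
We will compare the walk with a self-similar solution of \eqref{heur} on one branch. This is the only place where $q\ge2$ is essential. It provides compactness, as radial symmetry does in \cite{Str}.

\begin{lemma}[Radial profile]\label{profile}
There exist $V_1,V_2,\dots>0$ and $C_V\ge1$ such that, with $V_0=0$,
\begin{equation}\label{eqV}
V_{k-1}^p+qV_{k+1}^p=V_k\qquad(k\ge1),
\end{equation}
and such that $V_k\le C\exp(-cp^k)$ and $V_k\le C_VV_j$ for $1\le j\le k$.
\end{lemma}

\begin{proof}
Maximize $\sum_{k\ge1}q^kV_k^pV_{k+1}^p$ over the non-negative sequences with $\sum_{k\ge1}q^{k-1}V_k^{p+1}\le1$. This set is compact for pointwise convergence. On it, $V_k\le q^{-(k-1)/(p+1)}$ and
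$$V_k^pV_{k+1}^p\le\max(V_k,V_{k+1})^{p-1}\big(V_k^{p+1}+V_{k+1}^{p+1}\big),$$
so the tails of the series are uniformly small and a maximizer exists. It is positive. Indeed, replacing a zero next to a positive term by $\varepsilon$ gains an amount of order $\varepsilon^p$, while restoring the constraint costs $O(\varepsilon^{p+1})$. The Lagrange equation is \eqref{eqV} up to a positive factor, which we remove by scaling.

Since $V_k\to0$, for large $k$ we have
$$V_k\le(q+1)\max(V_{k-1},V_{k+1})^p\le\tfrac12\max(V_{k-1},V_{k+1}).$$
If $V_{k+1}\ge V_{k-1}$ for one such $k$, then $V_{k+1}\ge2V_k$, then $V_{k+2}\ge 2V_{k+1}$, and so on, which is impossible. Hence $V_k\le(q+1)V_{k-1}^p\le V_{k-1}/2$ for large $k$, and both bounds follow.
\end{proof}

\section{Barriers}\label{barriers}

Fix a vertex $x$ and one of its neighbours $b$. Let $B$ be the component of $T\setminus\{x\}$ containing $b$, and let $F$ be the union of the $q$ other components. We think of $B$ as lying behind $x$, and of $F$ as fresh territory. In this section, $d(v)$ is the distance from $x$ to $v$, and the children of $v\ne x$ are its neighbours farther from $x$. The children of $x$ are its neighbours in $F$.

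\subsection{Comparison of the branches}
The following statement is deterministic. It assumes nothing about the local times in $B$.

\begin{proposition}[Comparison]\label{comparison}
There exist $A\ge1$ and $\gamma\in(0,\gamma_0)$ such that, for every $L\ge1$, the following holds for some $D_0=D_0(L)$. Let $t_0\le s_0<s_1$. Suppose that $Z_{s_0}(x)\ge D_0$, that $Z_{s_0}\le2$ on $F$, and that at every time $t\in[s_0,s_1)$:
\begin{itemize}
\item[(H1)] $w_v\le Lw_y$ for all $v\in F$ and $y\in[x,v]$;
\item[(H2)] for some integer $h\ge1$, no $v\in F$ with $d(v)>h$ has been visited during $[s_0,t]$, and $\sum_{d(v)\le h+3}K_v\le u_x^{\gamma/4}$.
\end{itemize}
Then, at all times in $[s_0,s_1]$,
$$u_v\le A\big(V_{d(v)}u_x+u_x^\gamma\big)\qquad\text{for all }v\in F.$$
\end{proposition}

\begin{proof}
We will choose $\mu\in(0,1)$ and then $\gamma<\min(1-\mu,\gamma_0)$ in Step 4. The constants $c,C$ in this proof do not depend on $\mu$, $\gamma$ or $L$, whereas $D_0$ is taken large depending on all three. We use the clock $\theta(t)=\beta(\theta_x(t)-\theta_x(s_0))$, and a prime denotes a derivative with respect to $\theta$ during a stay at $x$.

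\ms\noindent\emph{Step 1: the local times in the clock of $x$.}
Let $H=6qC_V$. For $v\in B\cup\{x\}$, remove the possible valleys by setting
$$\bar u_v=\min\Big(u_v,\ H^{p+1}\min_{y\in[x,v]}u_y\Big),\qquad\bar w_v=\bar u_v^{\,p}.$$
Note that $\bar w_x=w_x$. Define
$$U_z(t)=\int_{s_0}^t\sum_{v\sim z}w_v\,\dd\theta\quad(z\in F),\qquad Y_z(t)=\int_{s_0}^t\sum_{v\sim z}\bar w_v\,\dd\theta\quad(z\in B\setminus\{b\}),$$
and give $b$ a head start:
$$Y_b(t)=S(t)=\sup_{s\in[s_0,t]}\Big\{\min(u_x(s),u_b(s))+\int_s^t\sum_{v\sim b}\bar w_v\,\dd\theta\Big\}.$$
Between the jumps of the walk, $\dd S=\sum_{v\sim b}\bar w_v\,\dd\theta$. At a jump, $S$ can only move up, to the value $\min(u_x,u_b)$. By \eqref{comb}, $S(s_0)\ge cD_0^\beta$, so $S$ is always large.

Let $\varepsilon=u_x^{\gamma/2}$. We combine \eqref{balance} with Lemma \ref{clock}, applied to $f=w_v$ for $v\in F$ (using (H1)) and to $f=\bar w_v$ for $v\in B$. The logarithms in that lemma are at most a constant, depending on $L$, times $\log u_x$. So (H2) gives, for $d(z)\le h+2$,
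\begin{equation}\label{errors}
|u_z-U_z|\le\varepsilon\ \ (z\in F),\qquad u_z\ge Y_z-\varepsilon\ \ (z\in B),\qquad\int_{s_0}^t\bar w_b\,\dd\theta\le u_x+\varepsilon.
\end{equation}
The last inequality comes from \eqref{balance} at the vertex $x$.

\ms\noindent\emph{Step 2: an upper bound on $S$.}
We claim that
\begin{equation}\label{Supper}
S\le6qH^pu_x.
\end{equation}
Fix $t$ and let $a=u_x(t)$. At the earlier times where $S\ge2H^pa$, the function $S$ does not jump, and $u_b\ge S-\varepsilon\ge H^pu_x$. At those times $\bar w_b\ge H^{p^2}w_x$, and so
$$S'\le2qH^{p(p+1)}w_x\le2qH^p\bar w_b.$$
The last part of \eqref{errors} gives $S(t)\le2H^pa+4qH^pa$, which implies \eqref{Supper}.

It follows that $S'\ge w_x\ge cS^p$, whence $\theta\le CS(s_0)^{1-p}\le1$. If $z\in F$ and $d(z)\ge h+2$, then $z$ and its neighbours have local time at most $2$. Therefore
\begin{equation}\label{deep}
u_z\le C\quad\text{and}\quad U_z\le C\qquad(z\in F,\ d(z)\ge h+2).
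\end{equation}

\ms\noindent\emph{Step 3: the inequality to be propagated.}
Let $\delta=S^{-\mu}$ and $E=S^\gamma$. For $z\in F$ and $y\in B$ with $d(y)\le d(z)$, define the gap
$$G_{zy}=\frac{V_{d(z)}}{V_{d(y)}}Y_y+E-(1+\delta)U_z.$$
We will show that all gaps stay positive on $[s_0,s_1)$. Set
$$\Phi_k=\min_{y\in B,\ d(y)\le k}\frac{Y_y}{V_{d(y)}},\qquad P_k=V_k\Phi_k.$$
Then $\Phi_k$ is non-increasing in $k$, $P_1=S$, and $P_k\le V_kS/V_1\le C_VS$.

Consider a time at which all gaps are non-negative. This means that
\begin{equation}\label{inv}
(1+\delta)U_z\le P_{d(z)}+E\qquad(z\in F).
\end{equation}
Then $u_z\le CS+\varepsilon$ on $F$. By \eqref{comb}, some neighbour $v$ of $x$ has $u_v\ge cu_x$. If $v=b$, then $S\ge\min(u_x,u_b)\ge cu_x$. Otherwise $cu_x\le CS+\varepsilon$. In both cases,
\begin{equation}\label{Sux}
cu_x\le S\le Cu_x,
\end{equation}
and in particular $2H^{p+1}\varepsilon\le E$. We deduce that, for $d(v)=l\le h+2$,
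\begin{equation}\label{twosides}
(1+\delta)u_v\le P_l+2E\quad(v\in F),\qquad\bar u_v\ge P_l-E\quad(v\in B).
\end{equation}
The first inequality follows from \eqref{errors} and \eqref{inv}. For the second one, \eqref{errors} gives $u_v\ge P_l-\varepsilon$, and we check that the truncation is harmless. For $y\in[b,v]$, we have $u_y\ge V_{d(y)}\Phi_l-\varepsilon\ge P_l/C_V-\varepsilon$. For the vertex $x$, \eqref{Supper} gives $H^{p+1}u_x\ge C_VS\ge P_l$.

\ms\noindent\emph{Step 4: no gap closes.}
The gaps are positive at $s_0$, and they do not decrease at the jumps of the walk. By \eqref{deep}, only those with $d(z)\le h+1$ can vanish. So if the claim fails, there is a first time at which a gap $G_{zy}$ reaches $0$, continuously and during a stay at $x$. At that time $G_{zy}'\le0$. Here and below, all quantities are left limits at that time. Let $k=d(z)$ and $j=d(y)$, and note that $Y_y/V_j=\Phi_k$.

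We use an elementary inequality. Given $C_0$, for all $R\ge0$ and $\delta\in(0,1]$,
\begin{equation}\label{elem}
(R-C_0E)_+^p-(1+\delta)^{1-p}(R+C_0E)^p\ge c_1\delta R^p-CE(E/\delta)^{p-1},
\end{equation}
where $c_1>0$ depends only on $p$. Indeed, with $\rho=R+C_0E$, the left side is at least $(1-2^{1-p})\delta\rho^p-2pC_0E\rho^{p-1}$. Since $\gamma+\mu<1$, we also have
\begin{equation}\label{Egrows}
E'\ge c\gamma ES^{p-1}>CE\,S^{(\gamma+\mu)(p-1)}=CE(E/\delta)^{p-1}.
\end{equation}

\emph{Suppose that $k\ge2$.} We claim that for some $R\ge0$ and a constant $C_0$,
\begin{equation}\label{sandwich}
(1+\delta)U_z'\le(1+\delta)^{1-p}(R+C_0E)^p,\qquad\frac{V_k}{V_j}Y_y'\ge(R-C_0E)_+^p.
\end{equation}
If $j=k$, take $R^p=P_{k-1}^p+qP_{k+1}^p$, and use \eqref{twosides} and Minkowski's inequality.

If $j<k$, then $\Phi_j=\Phi_k=:\Phi$, and we take $R=\Phi V_k^{1/p}$. We have $\Phi_{k\pm1}\le\Phi$, so $P_{k-1}^p+qP_{k+1}^p\le R^p$ by \eqref{eqV}. This gives the first inequality. We also have $\Phi_l\ge\Phi$ for $1\le l\le j+1$, so \eqref{twosides} and \eqref{eqV} give $Y_y'\ge(\Phi V_j^{1/p}-CE)_+^p$. (For $j=1$ we discard the term $w_x$, in agreement with $V_0=0$.) The second inequality follows because $V_k/V_j\le C_V$.

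Since $\delta'\le0$, \eqref{elem}, \eqref{Egrows} and \eqref{sandwich} give $G_{zy}'>0$, a contradiction.

\emph{Suppose that $k=1$.} Then $y=b$ and $(1+\delta)U_z=S+E$. Let $R^p=qP_2^p$. We first show that
\begin{equation}\label{Rlarge}
R^p\ge c_2w_x
\end{equation}
for a constant $c_2$. At all earlier times, Step 3 gives $u_v\le Cu_x$ on $F$ and $\bar u_b\ge S-E\ge cu_x$. So, for every child $v$ of $b$,
$$Y_v\ge\int\bar w_b\,\dd\theta\ge c\int w_x\,\dd\theta\ge cU_z\ge cS.$$
Hence $\Phi_2\ge cS$, and \eqref{Rlarge} follows from \eqref{Sux}.

Both $S'$ and $U_z'$ are equal to $w_x$ plus a sum over $q$ children, and we compare these two sums by \eqref{twosides} and \eqref{elem}. Moreover,
$$-\delta'U_z=\mu\delta\frac{S'}SU_z\ge\frac{\mu\delta}{1+\delta}w_x.$$
Together with \eqref{Egrows} and \eqref{Rlarge}, this gives
$$G_{zb}'>c_1\delta R^p-\delta w_x+\frac{\mu\delta}{1+\delta}w_x\ge\delta w_x\big(c_1c_2-(1-\mu)-\delta\big).$$
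We choose $\mu=1-\frac12\min(1,c_1c_2)$. Since $\delta$ is small, the right side is non-negative, which is again a contradiction.

\ms

Thus \eqref{inv} holds on $[s_0,s_1)$. With \eqref{errors}, \eqref{Supper} and \eqref{deep}, it gives $u_v\le C(V_{d(v)}u_x+u_x^\gamma)$ on $F$. A jump at time $s_1$ changes $u_v$ by at most $C$, so the bound extends to $s_1$.
\end{proof}

\subsection{Permanent barriers}
We now remove (H1) and (H2), by applying Proposition \ref{comparison} to $x$ and to all the vertices of $F$ at once.

\begin{proposition}[Barrier]\label{barrier}
There exist $\eta>0$ and $D_1$ with the following property. Suppose that at a stopping time $t_0$ the walk is at $x$, with $Z_{t_0}(x)=D\ge D_1$ and $Z_{t_0}\le1$ on $F$. Then, with conditional probability at least $1-D^{-\eta}$, for all $t\ge t_0$ and $v\in F$,
$$u_v\le A\big(V_{d(v)}u_x+u_x^\gamma\big),$$
and $d(v)\le\log_p\log Z_t(x)+C$ if $v$ is visited during $[t_0,t]$.
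\end{proposition}

\begin{proof}
We work on the intersection of two events. The first one is that
\begin{equation}\label{ev1}
K_v\le D^{\eta_1}(2q)^{d(v)}\quad\text{for all }v\in T,\qquad\text{where }\eta_1=\beta\gamma\gamma_0/8.
\end{equation}
By \eqref{noise}, it fails with probability at most $CD^{-2\eta_1}$.

For $j\ge\lfloor\log_2D\rfloor$, let $\rho_j$ be the first time $t\ge t_0$ with $Z_t(x)\ge2^j$. The walk is at $x$ at that time. The second event is that, for every such $j$ and every $z\in F$ with $d(z)\le\eta_2j$, there is no jump after $\rho_j$ from $z$ to a child with local time at most $1$ while $Z(z)<2^{\gamma_0j}$. By Proposition \ref{capacity}, for given $j$ and $z$ this fails with probability at most $C2^{-(\alpha-1/2)j}$. So, for a small constant $\eta_2>0$, the second event fails with probability at most $CD^{-(2\alpha-1)/4}$.

For $z\in F$, let $F(z)$ be the set of its strict descendants, and let $s_z$ be the first time after $t_0$ at which the walk jumps from $z$ to a child. Set $F(x)=F$ and $s_x=t_0$. We say that $z$ has started by time $t$ if $s_z\le t$. We prove by induction over the jump times that, if $D_1$ is large, every $z$ that has started satisfies:
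\begin{itemize}
\item[(I1)] from time $s_z$ on, $u_v\le A(V_{d(v)-d(z)}u_z+u_z^\gamma)$ for all $v\in F(z)$;
\item[(I2)] at time $s_z$, $Z(z)\ge(Z(x)/2)^{\gamma_0}$ and $d(z)\le\log_p\log Z(x)+C_1$.
\end{itemize}
Here $C_1$ is a constant fixed below. These statements imply the proposition, since every vertex of $F$ visited after $t_0$ is a child of a vertex that has started. They hold at $t_0$. Assume that they hold before a jump time $t^+$.

Let $z$ have started before $t^+$. We check the hypotheses of Proposition \ref{comparison} on $[s_z,t^+)$, with $z$ in the role of $x$ and $F(z)$ in the role of $F$. At time $s_z$, we have $Z\le2$ on $F(z)$ and $Z(z)\ge(D/2)^{\gamma_0}$.

For (H1), let $v\in F(z)$ and $y\in[z,v]$, $y\neq v$. If $y$ has started, then (I1) gives $w_v\le Cw_y$. Otherwise $Z(v)\le1$, and the same bound is trivial. So (H1) holds with a constant $L$ that depends only on $q$ and $w$.

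For (H2) at time $t$, let $v$ be a deepest vertex of $\{z\}\cup F(z)$ that has started by time $t$, and take $h=d(v)-d(z)+1$. By (H1) and (I2), $Z_t(z)\ge cZ_{s_v}(x)^{\gamma_0}$. Consequently
$$D\le CZ_t(z)^{1/\gamma_0}\qquad\text{and}\qquad d(v)\le\log_p\log Z_t(z)+C.$$
The ball of radius $h+3$ around $z$ lies in the ball of radius $d(v)+4$ around $x$. By \eqref{ev1}, the sum of the noises over it is at most $D^{\eta_1}(\log Z_t(z))^C\le u_z^{\gamma/4}$.

Proposition \ref{comparison} therefore extends (I1) up to time $t^+$, included.

It remains to treat the case where $t^+=s_z$ for a new vertex $z$. Then (I1) is trivial for $z$ at that time. Let $2^j\le Z(x)<2^{j+1}$. The parent of $z$ has started, so $d(z)\le\log_p\log Z(x)+C_1+1\le\eta_2j$. The second event gives $Z(z)\ge2^{\gamma_0j}$, which is the first part of (I2). By (I1) for $x$,
$$cu_x^{\gamma_0}\le u_z\le A\big(V_{d(z)}u_x+u_x^\gamma\big).$$
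Since $\gamma<\gamma_0$, this forces $V_{d(z)}\ge1/u_x$. Lemma \ref{profile} then gives the second part of (I2), with a constant $C_1$ that depends only on $V$ and $w$.
\end{proof}

Let $M_t=\max_vZ_t(v)$. If some local time is large compared with the size of the range, then barriers form all around the range.

\begin{corollary}[Confinement]\label{confinement}
There exists $\eta'>0$ with the following property. Let $t_0$ be a stopping time, and let $Q$ be a finite connected $\F_{t_0}$-measurable set containing $X_{t_0}$, with $Z_{t_0}\le1$ outside $Q$. Let $M=Z_{t_0}(X_{t_0})$. With conditional probability at least $1-C|Q|M^{-\eta'}$, for all $t\ge t_0$, $k\ge0$ and $v$ at distance $k$ from $Q$,
$$Z_t(v)\le C\big(e^{-cp^k}M_t+M_t^\gamma\big),$$
and $k\le\log_p\log M_t+C$ if $v$ is visited during $[t_0,t]$.
\end{corollary}

\begin{proof}
We may assume that $M$ is large. Let $D=\lceil M^{\gamma_0}\rceil$. There are at most $(q+1)|Q|$ vertices $x\notin Q$ with a neighbour $b\in Q$. For each of them, Proposition \ref{capacity} shows that the walk jumps from $x$ to a child before $Z(x)$ reaches $D$ with probability at most $CM^{-(\alpha-1/2)}$. If this does not happen, then the corresponding set $F$ is not entered until $Z(x)$ reaches $D$. If $Z(x)$ ever does, we apply Proposition \ref{barrier} at that time. A union bound and Lemma \ref{profile} conclude the proof.
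\end{proof}

\section{Almost sure condensation}\label{condensation}

From now on, children and descendants are taken with respect to $o$.

\subsection{Creating a large local time}
Fix $a\ge1$ with $a\eta'\ge2$. Let $\zeta_N$ be the first time at which $M_t\ge N^a$, and let $\sigma_N$ be the first time at which the range has $N$ vertices. At least one of them is finite.

\begin{proposition}\label{large}
We have $\Pb(\sigma_N<\zeta_N)\to0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Let $D=\lceil\sqrt N\,\rceil$ and $r=\lceil2\log_p\log N\rceil$. A ball of radius $3r$ has at most $(\log N)^C$ vertices. The first jump from a vertex $x\ne o$ to one of its children is called an \emph{early exit} if $Z(x)<D$ at that time. We show that the range cannot grow without many early exits, and that each of them gives a chance to create a large local time.

\ms\noindent\emph{There are many early exits.}
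If $Z(x)$ reaches $D$ before any jump from $x$ to a child, then Proposition \ref{barrier} applies at that time, with $b$ the parent of $x$. Call $x$ \emph{bad} if this happens and the conclusion of that proposition fails. For each $i\ge2$, the $i$-th discovered vertex is bad with probability at most $D^{-\eta}$. So, with probability tending to $1$, at most $N^{1-\eta/4}$ of the first $N$ vertices are bad.

Suppose that this holds and that $\sigma_N<\zeta_N$. In the range at time $\sigma_N$, mark the root, the bad vertices, and the vertices that have had an early exit. Let $v$ be an unmarked vertex of this range, and let $x$ be the first unmarked vertex of $[o,v]$. If $v\ne x$, then the conclusion of Proposition \ref{barrier} holds for $x$. As $Z_{\sigma_N}(x)<N^a$, the vertex $v$ is within distance $r$ of $x$. So every vertex of the range is within distance $r+1$ of a marked one. For large $N$, it follows that there are at least $N/(\log N)^C$ early exits by time $\sigma_N$.

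\ms\noindent\emph{Each early exit gives a chance.}
Fix a constant $m_0$ such that the probability in Corollary \ref{confinement} is at least $1/2$ when $|Q|=2$ and $M=m_0$. Whenever an early exit $x\to y$ occurs and no attempt is under way, we begin an \emph{attempt}, in two stages.

In the first stage, we require the walk to go $r+1$ steps down from $y$, and then to oscillate on the last edge $Q$ until its current local time is $m_0$. The attempt fails as soon as the walk does anything else. All the descendants of $y$ were unvisited, so this stage is completed with conditional probability at least $cD^{-\alpha}c^{\,r}$.

In the second stage, the attempt succeeds if a descendant of $y$ reaches local time $N^a$ before the walk gets to distance $r$ from $Q$. It fails otherwise. During this stage the walk only sees the local times of $y$ and of its descendants. It thus behaves like a reinforced walk started from $y$ whose history consists of the first stage. Corollary \ref{confinement} applies to the latter walk and to the edge $Q$. For large $N$, it shows that the second stage succeeds with conditional probability at least $1/2$.

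So each attempt succeeds with conditional probability at least $N^{-\alpha/2}(\log N)^{-C}$. An attempt stays within distance $3r$ of $y$, so it contains at most $(\log N)^C$ early exits. On the event considered above, at least $N/(\log N)^C$ attempts are therefore completed before $\sigma_N$, and they all fail. This has probability at most
$$\big(1-N^{-\alpha/2}(\log N)^{-C}\big)^{N/(\log N)^C},$$
which tends to $0$.
\end{proof}

\subsection{Proof of the Theorem}
In this subsection, the constants $c$ and $C$ may be random, and an integer time $n$ refers to the $n$-th jump.

\ms\noindent\emph{Upper bounds.}
On the event $\{\zeta_N\le\sigma_N\}$, apply Corollary \ref{confinement} at time $\zeta_N$, with $Q$ equal to the range. Its conclusion fails with probability at most $C'N^{1-a\eta'}\le C'/N$, where $C'$ is deterministic. By Proposition \ref{large}, the conclusion almost surely holds for some $N$. So, for all large $n$ and all $v$,
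\begin{equation}\label{upper}
Z_n(v)\le C\big(ne^{-cp^{|v|}}+n^\gamma\big),\qquad\max_{m\le n}|X_m|\le\log_p\log n+C.
\end{equation}
These are the two upper bounds of the Theorem. They also give
$$\frac1n\sum_{|v|>R}Z_n(v)\le C\sum_{|v|>R}e^{-cp^{|v|}}+Cn^{\gamma-1}(\log n)^C,$$
which proves tightness.

\ms\noindent\emph{Positive recurrence.}
Define the noises $K_v$ with $t_0=0$. By \eqref{noise} and the Borel--Cantelli lemma, $K_v\le C(2q)^{|v|}$ for all $v$. If the walk leaves $v$ exactly $i$ times between times $m$ and $n$, then some neighbour $z$ receives at least $i/(q+1)$ of these jumps. The definition of $\Nc_{vz}$ gives
\begin{equation}\label{harnack}
\int_m^nw_v\,\dd\theta_v\ge c\,i\,n^{-\alpha}-K_v.
\end{equation}
By \eqref{balance} and \eqref{harnack}, if $Z_n(v)\ge\kappa n$ and $n$ is large, then $Z_n(z)\ge c\kappa^{1/\beta}n$ for every $z\sim v$. By tightness, there is a fixed ball which, for every large $n$, contains a vertex with $Z_n(v)\ge cn$. Moving from that vertex to $o$ in a bounded number of steps, we find $c_0\in(0,1)$ such that
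$$Z_n(o)\ge c_0n\qquad\text{for all large }n.$$

\ms\noindent\emph{Lower bounds.}
Let $n$ be large and $n'=\lfloor c_0n/2\rfloor$. The walk leaves $o$ at least $cn$ times between $n'$ and $n$, so \eqref{harnack} gives
$$\theta_o(n)-\theta_o(n')\ge cn^{1-2\alpha}.$$
Let $m_k(n)=\min_{|v|\le k}Z_n(v)/n$. Take $z$ with $1\le|z|\le k+1$, and let $v$ be its parent. We apply Lemma \ref{clock} between times $n'$ and $n$, with $L=1$ and with the constant function $f=\min_{|y|\le k}w_y(n')\ge c(nm_k(n'))^\alpha$. Together with \eqref{balance}, it gives
$$u_z(n)\ge\beta f\cdot(\theta_v(n)-\theta_v(n'))-C(2q)^k\ge c\,m_k(n')^\alpha n^\beta-C(2q)^k.$$
Since also $Z_n(o)\ge c_0n$, we obtain for all large $n$ and all $k\ge0$
\begin{equation}\label{recursion}
m_{k+1}(n)^\beta\ge c\,m_k(n')^\alpha-C(2q)^kn^{-\beta}.
\end{equation}

Let $e_k=\exp(-\Lambda(p^{k+1}-1))$ and $n_k=\exp(2\Lambda p^{k+1})$. We claim that, if $\Lambda$ is large enough, then $m_k(n)\ge e_k$ for all $k\ge 0$ and $n\ge n_k$. This is true for $k=0$. If $n\ge n_{k+1}$, then $n'\ge n_k$, and
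$$c\,e_k^\alpha=c\,e^{\beta\Lambda(p-1)}e_{k+1}^\beta\ge2e_{k+1}^\beta,\qquad C(2q)^kn^{-\beta}\le e_{k+1}^\beta.$$
So the claim follows from \eqref{recursion} by induction.

Letting $n\to\infty$ gives the lower bound in (1). The claim also shows that the ball of radius $k$ is covered by time $n$ as soon as $n\ge n_k$, that is, as soon as $k\le\log_p\log n-C$. This is the first inclusion in (2). \qed

\end{document}
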